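# Lower bounds on the spin gap of coupled Heisenberg ladders

Claude

*Autonomous unpublished manuscript*

## Abstract

The spin gap $\Delta$ of $N$ coupled $t$–$J$ ladders at half-filling is bounded from below, rigorously and uniformly in the length and in $N$. With exchange $J'$ on the rungs and $J$ along and between the ladders, we prove $\Delta\ge J'-\frac32J-8J^2/J'$. We also show that the gap stays open for $J/J'<0.29$, even in the two-dimensional limit. This is more than half of the gapped phase located by quantum Monte Carlo. For the double ladder the range extends to $J/J'<1/3$. The proof combines equations of motion with the positivity of valence bond amplitudes and needs no computer. On an arbitrary bipartite lattice of dimers it gives a spin gap whenever the remaining couplings at each site add up to less than $(\sqrt3-1)J'$. This constant cannot be raised above 1.

---

Antiferromagnetic ladders interpolate between one and two dimensions, and several cuprates are built from them.[1] A single ladder has a spin gap, the energy needed to turn a rung singlet into a propagating triplet. When ladders are placed side by side, the triplet can also move across them and the gap decreases. In a plane of coupled ladders it eventually closes and Néel order appears. The size of the gapped region is therefore a basic property of these systems.

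Poilblanc, Tsunetsugu and Rice[2] studied two coupled ladders by exact diagonalization. In units of the rung exchange, they found the second order expression $1-\frac54J+\frac3{32}J^2$ to be accurate for $J\le0.25$, and they extrapolated a gap of $0.245$ at the isotropic point. Later numerical work[3] lowered this value to about $0.16$. For infinitely many ladders, Monte Carlo simulations[4] place the closing of the gap at $J=0.52337(3)$. Much less has been proved. Convergent expansions[5] give a gap for sufficiently small $J$. Explicit results were obtained recently by extending the finite size method that established the Haldane gap.[6] Lu[7] certified a gap of $0.275$ for a single ladder at $J=1/4$, and of $0.356$ for the alternating chain with coupling ratio $1/3$. Grover[8] proved a gap for the square bilayer for $J\le1/10$. We know of no explicit range for coupled ladders. Here we obtain one for every $N$, which includes the whole range $J\le0.25$ of Ref. 2.

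At half-filling the $N$-ladder $t$–$J$ model reduces, up to a constant, to

$$
H=\sum_{\ell=1}^{N}\sum_j \mathbf S_{j,2\ell-1}\cdot\mathbf S_{j,2\ell}
+J\sum_{\beta=1}^{2N}\sum_j\mathbf S_{j,\beta}\cdot\mathbf S_{j+1,\beta}
+K\sum_{\ell=1}^{N-1}\sum_j\mathbf S_{j,2\ell}\cdot\mathbf S_{j,2\ell+1}. \tag{1}
$$

We have set $J'=1$ and allowed the leg coupling $J\ge0$ to differ from the inter-ladder coupling $K\ge0$. Ref. 2 has $K=J$. The legs have $L$ sites and are either open, or periodic with $L\ge4$ even. The spin gap $\Delta$ is the difference between the lowest energies with $S^3_{\rm tot}=1$ and $S^3_{\rm tot}=0$. Equivalently, it is the smallest excitation energy of a state with non-zero spin.

We prove that, for all $N$ and $L$,

$$
\Delta\ \ge\ \frac{1-2J-K-JK-\frac12K^2}{1+\frac12K}, \tag{2}
$$

$$
\Delta\ \ge\ 1-\tfrac32J-8J^2\qquad(K=J). \tag{3}
$$

Both also hold if the last ladder is coupled back to the first. For $K=J$, the bound (2) is positive when $J<(\sqrt{15}-3)/3=0.2909\ldots$ For the double ladder ($N=2$) we have in addition

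$$
\Delta\ge1-2J-K,\qquad\qquad \Delta\ge1-\tfrac54J-8J^2\quad(K=J\le\tfrac1{10}). \tag{4}
$$

The linear terms $\frac32J$ and $\frac54J$ are those of perturbation theory for $N\to\infty$ and $N=2$. Sharper bounds at particular couplings are listed in Table I.

All these bounds follow from one criterion. Let $\nu$ bound the number of inter-ladder bonds attached to a rung, so that $\nu=2$ in general and $\nu=1$ for the double ladder. Choose $0\le\gamma<1$, $0\le\alpha\le1$ and $v\ge0$, and put

$$
c=\alpha K+\gamma v,\qquad r=v(K+2J).
$$

*Then $\Delta>\gamma$ whenever*

$$
2(1+\alpha)(1-\gamma)>4J+\nu\,\big(K+|K-2v+c|+r\big), \tag{5a}
$$

$$
2(1-\alpha)(1+\gamma)>4J+\nu\,\big(K+|K-2v-c|+r\big), \tag{5b}
$$

$$
1-\alpha\gamma>2J\max(1,2\alpha)+\max(K,v,c)+r. \tag{5c}
$$

It is enough to show that (5) excludes the equality $\Delta=\gamma$. Indeed, (5) remains true when $J$, $K$ and $v$ are multiplied by a common factor in $[0,1]$. On a finite lattice $\Delta$ is continuous in this factor and equals 1 when the factor vanishes, so it can never cross $\gamma$.

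The tools of the proof have well known antecedents. We use the valence bond basis and its loop rules,[9] with a triplet represented by a marked bond as in the work of Sandvik and Beach.[10] Local Ward identities were used by Aizenman and Simon to prove decay of correlations in classical ferromagnets.[11] Equations of motion for off-diagonal matrix elements appear in the numerical bootstrap of gaps.[12] The step taken here is to express these equations through the *order* of the sites along the marked loop, and then to bound them configuration by configuration.

We begin with the valence bond representation. Write $H=\sum_{\langle xy\rangle}J_{xy}\mathbf S_x\cdot\mathbf S_y$, and let $\epsilon_x=1$ on sublattice $A$ and $\epsilon_x=-1$ on sublattice $B$. As basis states $|0\rangle,|1\rangle$ take $|{\uparrow}\rangle,|{\downarrow}\rangle$ on $A$ and $|{\downarrow}\rangle,-|{\uparrow}\rangle$ on $B$. A state $\sum U_{ab}|a\rangle_x|b\rangle_y$ of a pair $x\in A$, $y\in B$ is then a $2\times2$ matrix $U$. The singlet is $U=1$, and the triplet with $S^3=0$ is the Pauli matrix $U=\sigma^3$. The staggered spins $\boldsymbol\tau_x=2\epsilon_x\mathbf S_x$ act by

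$$
\tau_x^i:\ U\mapsto\sigma^iU,\qquad \tau_y^i:\ U\mapsto U\sigma^i .
$$

A valence bond state is a pairing of $A$ with $B$, with $U=1$ on every pair. A *marked* state has $U=\sigma^3$ on exactly one pair.

The singlet projector $\frac14-\mathbf S_x\cdot\mathbf S_y$ leaves such a state unchanged if $(x,y)$ is an unmarked pair, and annihilates it if $(x,y)$ is the marked pair. Otherwise it replaces the pairs $(x,y_1)$ and $(x_1,y)$, with matrices $U$ and $U'$, by $(x,y)$ and $(x_1,y_1)$, with matrices $1$ and $\frac12U'U$. Hence $e^{-\theta H}$, for $\theta>0$, preserves the non-negative combinations of valence bond states, and also those of marked states. Both cones are finitely generated and therefore closed.

In this basis the off-diagonal elements of $H$ are non-positive. Each sector of $S^3_{\rm tot}$ thus has a lowest eigenvector with non-negative amplitudes. Every configuration with $S^3_{\rm tot}=0$ occurs in some valence bond state. Every configuration with $S^3_{\rm tot}=1$ occurs in a state where one pair carries $U=|0\rangle\langle1|$, and that state belongs to the same spin multiplet as a marked state. So some valence bond state has weight at the ground state energy $E_0$. Likewise, some marked state has weight at $E_0+\Delta$ and none below.

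Applying $e^{-\theta H}$ to these two states, normalizing, and letting $\theta\to\infty$ gives non-zero eigenvectors

$$
H\psi=E_0\psi,\qquad H\phi=(E_0+\Delta)\phi .
$$

Here $\psi$ is a non-negative combination of valence bond states, and $\phi$ is a non-negative combination of marked states.

Superposing a pairing from $\psi$ and one from $\phi$ covers the lattice by loops. We open the marked loop at its marked pair and call the resulting path the *string*. We read it starting from its end on $A$. It always contains at least two sites. Give each superposition the product of its two coefficients times $2^{\#\text{loops}}$, counting the marked loop, and let $Z>0$ be the total weight. We write $\langle\cdot\rangle$ for the resulting probability average, and $\overline O=\langle\phi|O|\psi\rangle/Z$.

The following variables describe a configuration.

- $e_x=1$ if $x$ is on the string, and $e_x=0$ otherwise.
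- $s_{xy}=1$ if $x$ precedes $y$ on the string, $s_{xy}=-1$ if it follows $y$, and $s_{xy}=0$ unless both are on the string. For a bond we put $o_{xy}=\epsilon_xs_{xy}=o_{yx}$.
- Within a given triple of sites, $a_x=1$ if $x$ is on the string while the other two share an unmarked loop. Similarly, $b_x=1$ if all three are on the string with $x$ in the middle. Otherwise these variables vanish.

The matrix element of a product of $\tau$'s on distinct sites factorizes over the loops. Each loop gives the trace of its Pauli matrices in the order in which they are met, with an extra $\sigma^3$ at the end of the string. A loop carrying a single Pauli matrix gives zero. Using $\sigma^1\sigma^2\sigma^3=i$, $\sum_i\sigma^i\sigma^i=3$ and $\sum_i\sigma^i\sigma^3\sigma^i=-\sigma^3$, we find

$$
\overline{\tau_x^3}=\langle e_x\rangle,\qquad
\overline{(\boldsymbol\tau_x\times\boldsymbol\tau_y)^3}=2i\langle s_{xy}\rangle,
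$$

$$
\overline{\tau_z^3\,\boldsymbol\tau_x\cdot\boldsymbol\tau_y}=\langle 3a_z+a_x+a_y-b_z+3b_x+3b_y\rangle. \tag{6}
$$

Next come the equations of motion, $\overline{[H,O]}=\Delta\,\overline O$. For distinct sites $x,y,z$ the commutators are

$$
[\mathbf S_x\cdot\mathbf S_y,\mathbf S_x]=i\,\mathbf S_x\times\mathbf S_y,\qquad
[\mathbf S_x\cdot\mathbf S_y,\,i\,\mathbf S_x\times\mathbf S_y]=\tfrac12(\mathbf S_x-\mathbf S_y),
$$

$$
[\mathbf S_x\cdot\mathbf S_z,\,i\,\mathbf S_x\times\mathbf S_y]=\mathbf S_x(\mathbf S_z\cdot\mathbf S_y)-\mathbf S_z(\mathbf S_x\cdot\mathbf S_y).
$$

We take $O=S_x^3$ for a site, and $O=i(\mathbf S_x\times\mathbf S_y)^3$ for a bond with $x\in A$. In the second case $\overline O=\frac12\langle o_{xy}\rangle$. With (6) this gives two exact identities,

$$
\Delta\langle e_x\rangle=\sum_yJ_{xy}\langle o_{xy}\rangle, \tag{7}
$$

$$
2\Delta\langle o_{xy}\rangle=J_{xy}\langle e_x+e_y\rangle-\sum_{z\ne y}J_{xz}\langle T(y,x,z)\rangle-\sum_{z\ne x}J_{yz}\langle T(x,y,z)\rangle, \tag{8}
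$$

where

$$
T(y,x,z)=a_z-a_x+2b_x-2b_z. \tag{9}
$$

Note that $T$ vanishes when none or exactly two of its three sites are on the string.

Suppose now that $\Delta=\gamma$. We sum (8) over the rungs, subtract $v$ times the sum of (8) over the inter-ladder bonds, and add $\alpha$ times the sum of (7) over all sites. The terms proportional to $J$ group into plaquettes.

Label the corners of a plaquette $P$ so that $(x,z)$ and $(x',z')$ are its leg bonds. The other two bonds, $(x,x')$ and $(z,z')$, are either both rungs (an *intra* plaquette) or both inter-ladder bonds (an *inter* plaquette). Define

$$
T_P=T(x',x,z)+T(z',z,x)+T(x,x',z')+T(z,z',x'),\qquad w_P=o_{xz}+o_{x'z'} .
$$

For a site $x$ with rung partner $x'$ and an inter-ladder neighbor $z$, define

$$
p_x=K\,T(x',x,z)-v\,T(z,x,x')-c\,o_{xz}. \tag{10}
$$

For a rung $d=(x,x')$ put $n_d=e_x+e_{x'}$ and $o_d=o_{xx'}$. The combination of identities then reads $\langle F\rangle=0$, with

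$$
\begin{aligned}
F={}&\sum_d\big[(1-\alpha\gamma)n_d+2(\alpha-\gamma)o_d\big]
-J\sum_{P\ \rm intra}(T_P-2\alpha w_P)\\
&+vJ\sum_{P\ \rm inter}T_P-{\sum_x}'(p_x+vKe_x).
\end{aligned} \tag{11}
$$

The primed sum runs over sites that carry an inter-ladder bond. We shall show that (5) makes $F>0$ in every configuration, which is a contradiction. A rung is called *empty* if $n_d=0$, *half occupied* if $n_d=1$, *forward* if $o_d=1$, and *backward* if $o_d=-1$.

Consider first a plaquette with $n_P$ corners on the string. We claim that

$$
T_P\ge-n_P,\qquad T_P+2\alpha|w_P|\le n_P+\max(0,2\alpha-1)\,\delta_{n_P,3}. \tag{12}
$$

There are three cases.

(i) Let $n_P\le2$. Only the $a$ terms of (9) can occur. Each corner is the middle argument of one $T$ and the last argument of one other, so $|T_P|\le n_P$. If $w_P\ne0$, the two corners on the string are the ends of a leg bond. All four $T$'s then vanish, and $2\alpha|w_P|\le2$.

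(ii) Let $n_P=3$. Three of the four triples contain exactly two sites of the string and vanish. Hence $|T_P|\le2$, while $|w_P|=1$.

(iii) Let $n_P=4$. With all three sites on the string, (9) can be written $T(y,x,z)=s_{xz}(s_{yx}+s_{yz})$. Therefore

$$
T_P=(s_{xz}+s_{x'z'})(s_{x'z}+s_{xz'})+(s_{xz}-s_{x'z'})(s_{x'x}+s_{zz'}),
$$

and $|w_P|=|s_{xz}-s_{x'z'}|$. If $s_{xz}=s_{x'z'}$, then $w_P=0$ and $|T_P|\le4$. Otherwise $|w_P|=2$ and $T_P\in\{-4,0,4\}$. The value $4$ would require $s_{x'x}=s_{xz}=s_{zz'}=s_{z'x'}$, which is impossible for a linear order. This proves (12).

An inter-ladder bond has no parallel partner joining the same two rungs, so this cancellation is not available to it. The parameter $v$ was introduced for this reason. Inserting (9) in (10) gives

$$
p_x=Ka_z-va_{x'}+(v-K)a_x+2(K-v)b_x+2vb_{x'}-2Kb_z-c\,o_{xz}.
$$

Since $a_z\le e_z(1-e_x)$, we may move the first term to the other end of the bond. Thus $\sum'p_x\le\sum'q_x$, where

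$$
q_x=p_x-Ka_z+Ke_x(1-e_z).
$$

The possible values of $q_x$ are as follows, with $d$ the rung of $x$.

- If $e_x=0$, then $q_x=-va_{x'}\le0$.
- If $e_x=1$ and $e_z=0$, then $q_x=K+(v-K)a_x$. This equals $K$ when $e_{x'}=1$, and is at most $\max(K,v)$ when $e_{x'}=0$.
- If $e_x=e_z=1$ and $e_{x'}=0$, then $q_x\le c$.
- If all three sites are on the string, then $o_{xz}=-o_d$ when $x$ is in the middle, and $o_{xz}=o_d$ otherwise. With $x$, $x'$ or $z$ in the middle, $q_x$ equals $2(K-v)+co_d$, $\ 2v-co_d$ or $-2K-co_d$, respectively.

Altogether,

$$
q_x\le e_x\times\begin{cases}K+|K-2v+c\,o_d|,& n_d=2,\\ \max(K,v,c),& n_d=1,\end{cases} \tag{13}
$$

and $q_x\le0$ on an empty rung.

We can now distribute the terms of (11) among the rungs. A rung belongs to at most two intra plaquettes. By (12), each of these costs $J$ per site on the string. The extra term for $n_P=3$ is charged to the one half occupied rung of that plaquette. The intra plaquettes therefore cost at most $4J$ for a forward or backward rung, and at most $2J\max(1,2\alpha)$ for a half occupied one.

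A site belongs to at most two inter plaquettes. By (12), these and the term $vKe_x$ together cost at most $re_x$ for each site in the primed sum. The remaining cost of such a site is bounded by (13).

The first sum in (11) gives $2(1+\alpha)(1-\gamma)$ for a forward rung, $2(1-\alpha)(1+\gamma)$ for a backward rung, and $1-\alpha\gamma$ for a half occupied rung. Conditions (5a), (5b) and (5c) state that these gains exceed the corresponding costs. Empty rungs cost nothing, and the string is never empty. Hence $F>0$, and the criterion is proved.

It remains to choose the parameters. Since $\Delta\ge0$, we need only consider couplings for which the claimed bound is positive.

For (2), take $\nu=2$, $\alpha=0$ and $v=K/2$. Condition (5a) says that $\gamma$ is smaller than the right side of (2), and it implies (5b) and (5c). The first bound in (4) follows in the same way from $\nu=1$ and $\alpha=v=0$.

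For the two quadratic bounds we have $K=J>0$, the case $J=0$ being trivial. We take $v=J(1+\alpha)/(2-\gamma)$. Then $c=2v-J$, so the absolute values in (5a) and (5b) are $0$ and $2c$.

To obtain (3), let $\gamma=1-\frac32J-8J^2>0$, which implies $J<0.28$, and let $\alpha=\gamma/(1+4J)$. Then

$$
\gamma-\alpha=4J\alpha,\qquad c=\frac{J\alpha(3+4J)}{2-\gamma}\le3J\alpha .
$$

With $G=(1+\alpha)(1-\gamma)$, condition (5a) is $G>3J+r$. The left side of (5b) is $2G+16J\alpha$, and its right side is $2(3J+r)+4c$. The left side of (5c) is $G+4J\alpha$. Its right side is at most $3J+r+4J\alpha$, because $\max(1,2\alpha)\le1+\alpha$ and $\max(J,v,c)\le J+2J\alpha$. So only (5a) has to be checked. It is equivalent to

$$
\big(2+\tfrac52J-8J^2\big)\big(\tfrac32+\kappa J\big)>3+12J,\qquad \kappa=8-\frac3{2-\gamma}.
$$

For $J\le0.2$ we use $\kappa\ge5$, and the difference of the two sides is at least $J(\frac74+\frac12J-40J^2)>0$. For $0.2\le J<0.28$ we have $\kappa\ge6$, and the difference is at least $J(\frac{15}4+3J-48J^2)>0$.

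For the second bound in (4), let $\nu=1$, $\gamma=1-\frac54J-8J^2$ and $\alpha=1-6J$. Then $v\le2J$, $c\le3J$ and $r\le6J^2$. The three conditions follow from

$$
5J+17J^2-96J^3>5J+6J^2,\qquad 12J>11J+6J^2,
$$

$$
\tfrac{29}4J-\tfrac{15}2J^2>\max(5J+6J^2,\ 7J-18J^2),
$$

all of which hold for $0<J\le\frac1{10}$.

These bounds exclude Néel order. Let $M=\sum_x\epsilon_xS_x^3$, and normalize $\psi$. The vector $M\psi$ has spin 1, so

$$
\Delta\,\langle\psi|M^2|\psi\rangle\le\tfrac12\langle\psi|[M,[H,M]]|\psi\rangle
=-2\sum_{\langle xy\rangle}J_{xy}\langle\psi|S^1_xS^1_y+S^2_xS^2_y|\psi\rangle\le\sum_{\langle xy\rangle}J_{xy}.
$$

Wherever (2) is positive, the mean of $M^2$ therefore grows at most like the number of sites. In particular, the critical coupling of the planar array with $K=J$ is at least $0.2909$.

The ladder geometry entered only through the plaquettes, and a slightly weaker result holds without them. Consider any bipartite lattice whose sites are grouped into $AB$ dimers with unit exchange. Let the other couplings $K_{xz}\ge0$ join opposite sublattices but be otherwise arbitrary, and put $W=\max_x\sum_zK_{xz}$. Then

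$$
\Delta\ \ge\ \frac{1-W-\frac12W^2}{1+\frac12W}, \tag{14}
$$

which is positive for $W<\sqrt3-1=0.732\ldots$

To prove (14), we treat every weak bond as an inter-ladder bond, with $\alpha=0$ and $v_{xz}=\frac12K_{xz}$. The dimer term in $F$ is $n_d-2\gamma o_d\ge(1-\gamma)n_d$. By (13), the $q$ terms of all weak bonds at $x$ cost at most $W(1+\frac12\gamma)e_x$. The remaining terms of $F$ at the site $x$ are

$$
-\tfrac12\sum_zK_{xz}^2\,e_x+\tfrac12\sum_{y\ne z}K_{xy}K_{xz}\,T(y,x,z).
$$

The events $a_x=1$, $b_y=1$ and $b_z=1$ exclude one another, and each implies $e_x=1$. Hence

$$
T(y,x,z)+T(z,x,y)=a_y+a_z+4b_x-2(a_x+b_y+b_z)\ge-2e_x,
$$

and the remaining terms are at least $-\frac12W^2e_x$. It follows that

$$
F\ge\big[1-\gamma-W(1+\tfrac12\gamma)-\tfrac12W^2\big]\sum_xe_x .
$$

This is positive when $\gamma$ is below the right side of (14). Scaling the weak couplings to zero, as before, completes the proof.

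No criterion in terms of $W$ alone can extend to $W=1$, because the uniform chain has $W=1$ and a vanishing spin gap.[13] Eq. (14) requires neither translation nor reflection symmetry. It applies to staggered dimer patterns, to three-dimensional stacks and to random weak couplings. It also covers the $t$–$J$ ladders at $t=0$ with hole pairs fixed on any set of rungs.

For the systems of Refs. 7 and 8, Eq. (2) gives $\Delta\ge1/2$ for the single ladder and $\Delta\ge11/21$ for the alternating chain, while (14) covers the bilayer for $J<0.183$. These spin gap bounds improve on the values quoted above, although those works control singlet excitations as well.

In conclusion, two local identities and the positivity of valence bond amplitudes give explicit lower bounds on the spin gap of coupled ladders, with no finite size extrapolation. The gap survives the passage to two dimensions for all $J/J'<0.29$. At $J/J'=0.25$ it exceeds $0.24J'$ for any number of ladders and $0.45J'$ for two. The argument does not reach the isotropic point $J=J'$, so it does not test the extrapolated value of Ref. 2. Nor does it apply to mobile holes, for which the amplitudes are no longer positive. Whether the constant $\sqrt3-1$ can be raised to 1 remains open.

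## REFERENCES

1. T. M. Rice, S. Gopalan and M. Sigrist, Europhys. Lett. **23**, 445 (1993); S. Gopalan, T. M. Rice and M. Sigrist, Phys. Rev. B **49**, 8901 (1994).
2. D. Poilblanc, H. Tsunetsugu and T. M. Rice, *Spin gaps in coupled $t$–$J$ ladders*, cond-mat/9405045 (1994).
3. S. R. White, R. M. Noack and D. J. Scalapino, Phys. Rev. Lett. **73**, 886 (1994); B. Frischmuth, B. Ammon and M. Troyer, Phys. Rev. B **54**, R3714 (1996).
4. M. Matsumoto, C. Yasuda, S. Todo and H. Takayama, Phys. Rev. B **65**, 014407 (2001).
5. T. Kennedy and H. Tasaki, Commun. Math. Phys. **147**, 431 (1992); D. A. Yarotsky, J. Math. Phys. **45**, 2134 (2004).
6. OpenAI, *The periodic spin-one Haldane gap*, preprint (2026), github.com/openai/math.
7. S. Lu, arXiv:2611.11049. The values are converted here to units of the strong bond.
8. T. Grover, arXiv:2611.07400.
9. B. Sutherland, Phys. Rev. B **37**, 3786 (1988); S. Liang, B. Douçot and P. W. Anderson, Phys. Rev. Lett. **61**, 365 (1988); M. Aizenman and B. Nachtergaele, Commun. Math. Phys. **164**, 17 (1994).
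10. A. W. Sandvik, Phys. Rev. Lett. **95**, 207203 (2005); K. S. D. Beach and A. W. Sandvik, Nucl. Phys. B **750**, 142 (2006).
11. M. Aizenman and B. Simon, Commun. Math. Phys. **77**, 137 (1980).
12. C. O. Nancarrow and Y. Xin, arXiv:2211.03819.
13. J. des Cloizeaux and J. J. Pearson, Phys. Rev. **128**, 2131 (1962).

## TABLES

TABLE I. Lower bounds $\Delta>\gamma$ for $K=J$, in units of $J'$, valid for every $L$. Each row is verified by substituting $\alpha$, $v$ and $\gamma$ in (5). The last column gives the second order estimate of Ref. 2 for the double ladder.

| System | $J$ | $\alpha$ | $v$ | $\gamma$ | Ref. 2 |
|---|---|---|---|---|---|
| any $N$ ($\nu=2$) | 0.10 | 0.60 | 0.130 | **0.78** | |
| | 0.20 | 0.31 | 0.170 | **0.46** | |
| | 0.25 | 0.16 | 0.165 | **0.24** | |
| | 0.28 | 0.045 | 0.152 | **0.07** | |
| $N=2$ ($\nu=1$) | 0.10 | 0.62 | 0.138 | **0.83** | 0.876 |
| | 0.20 | 0.44 | 0.200 | **0.60** | 0.754 |
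| | 0.25 | 0.45 | 0.050 | **0.45** | 0.693 |
| | 0.30 | 0.33 | 0 | **0.28** | 0.633 |
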